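# A short proof that powers of unconditional bases cancel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac and Ansorena proved that two unconditional bases of quasi-Banach spaces are permutatively equivalent whenever their $s$-th powers are. Their proof uses Hall's marriage theorem for infinite families and the Schröder–Bernstein principle for unconditional bases. We give a one-page proof that uses neither and quotes no theorem in their place. The permutation is read off from a lexicographically least integer weighting of a graph.

## 1. The theorem

Let $(x_n)_{n\in N}$ and $(y_m)_{m\in M}$ be unconditional bases of real or complex quasi-Banach spaces $X$ and $Y$. The index sets are countable, and we take them to be disjoint. Fix an integer $s\ge1$ and put $[s]=\{1,\dots,s\}$.

Give $X^s$ the quasi-norm $\|(f_1,\dots,f_s)\|=\max_i\|f_i\|$. The *$s$-th power* of $(x_n)$ is the basis $(x_{i,n})_{(i,n)\in[s]\times N}$ of $X^s$, where $x_{i,n}$ has $x_n$ in coordinate $i$ and $0$ elsewhere. The basis $(y_{j,m})$ of $Y^s$ is defined in the same way.

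Two families $(u_k)$ and $(v_k)$ are *$C$-equivalent* if
$$
C^{-1}\Big\|\sum a_ku_k\Big\|\le\Big\|\sum a_kv_k\Big\|\le C\Big\|\sum a_ku_k\Big\|
$$
for all finitely supported scalar families $(a_k)$. They are *permutatively equivalent* if this holds for some $C$ after one of them is reindexed by a bijection.

We use only two basic properties, stated for $X$ and valid with the same constants for $Y$.

- **Unconditionality.** There is $K$ such that every subsum of a finite sum $f=\sum a_nx_n$ has quasi-norm at most $K\|f\|$.
- **The quasi-triangle inequality.** There is $L$ such that $\|f_1+\dots+f_s\|\le L\max_i\|f_i\|$. In Banach spaces one can take $L=s$.

**Theorem.** *If the $s$-th powers of $(x_n)$ and $(y_m)$ are permutatively equivalent, then so are $(x_n)$ and $(y_m)$.*

*More precisely, let $\pi\colon[s]\times N\to[s]\times M$ be a bijection such that $(x_{i,n})$ and $(y_{\pi(i,n)})$ are $C$-equivalent. Then there is a bijection $\varphi\colon N\to M$ such that $(x_n)$ and $(y_{\varphi(n)})$ are $KLC$-equivalent.*

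*The same holds with "injection" in place of "bijection" in both hypothesis and conclusion.*

### Previous work

Casazza and Kalton asked about the case $s=2$ in [4, remarks after Theorem 5.7]. Albiac and Ansorena proved the result for all $s$ in [1]: the injective form is their Theorem 2.3 and the bijective form is their Theorem 2.4. Theirs is the only proof I know of in the literature, and later work such as [2] quotes it.

They obtain an injection in each direction from M. Hall's infinite version [6] of P. Hall's marriage theorem [5]. They then combine the two injections using the Schröder–Bernstein principle of Wójtowicz [12] and Wojtaszczyk [11]. That principle says that two unconditional bases, each permutatively equivalent to a subbasis of the other, are permutatively equivalent.

### What is new

The contribution is the proof. It obtains the bijection $\varphi$ from a single extremal choice, with no marriage theorem, no reduction to a finite case and no Schröder–Bernstein argument.

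The ingredients have the following origins.

- The *statement* of the lemma below is the classical fact that a regular bipartite graph of finite degree has a perfect matching. It is due to König [7] for finite graphs and to König and Valkó [8] for infinite ones.
- Shifting integer weights by $\pm1$ around a cycle is how Schrijver [9] finds such a matching in a finite graph. It is a form of the extreme-point argument for the matching polytope; see also [3, §4] for a measurable version. We apply the move directly to the infinite graph, by allowing two-way infinite paths and replacing Schrijver's sum of squared weights with the lexicographic order.
- The closing norm estimate is the observation behind [1, Lemma 2.1].

None of these results is assumed below.

## 2. The proof

**Lemma.** *For every bijection $\pi\colon[s]\times N\to[s]\times M$, with $N$ and $M$ countable, there are a bijection $\varphi\colon N\to M$ and maps $\alpha,\beta\colon N\to[s]$ such that*
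$$
\pi(\alpha(n),n)=(\beta(n),\varphi(n))\qquad(n\in N).\tag{1}
$$

*Proof.* Whenever $\pi(i,n)=(j,m)$, regard $(i,n)$ as an edge joining $n$ to $m$. This gives a bipartite graph on $N\cup M$, possibly with parallel edges, in which every vertex lies on exactly $s$ edges. A *weighting* assigns to each edge a value in $\{0,1,\dots,s\}$ so that the values at every vertex add up to $s$. The constant $1$ is a weighting.

List the edges as $e_1,e_2,\dots$. Choose $w(e_1),w(e_2),\dots$ in turn, each as small as possible subject to the values chosen so far extending to a weighting. Then $w$ is itself a weighting, because the condition at a vertex involves only finitely many edges.

Call an edge $e$ *partial* if $0<w(e)<s$, and suppose that one exists. No vertex lies on exactly one partial edge, since the sum at that vertex would not be divisible by $s$. So we can prolong a partial edge indefinitely in both directions along partial edges, never using the same edge twice in succession. If a vertex repeats, we obtain a cycle, possibly of length two. Otherwise we obtain a two-way infinite path.

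Let $e_k$ be the edge of least index on this cycle or path. Alternately subtract $1$ and add $1$ along it, subtracting at $e_k$. This is consistent because cycles in a bipartite graph have even length. All values stay in $\{0,\dots,s\}$ and no vertex sum changes. The new weighting agrees with $w$ on $e_1,\dots,e_{k-1}$ and is smaller on $e_k$, contradicting the choice of $w(e_k)$.

Thus $w$ takes only the values $0$ and $s$, so every vertex lies on exactly one edge of weight $s$. Let $(\alpha(n),n)$ be that edge at $n\in N$, and define $\beta(n)$ and $\varphi(n)$ by (1). Every $m\in M$ also lies on exactly one such edge, so $\varphi$ is a bijection. ∎

*Proof of the theorem.* Let $\pi$ be a bijection and take $\alpha,\beta,\varphi$ from the lemma. For finitely supported $(a_n)$, put
$$
f=\sum a_nx_n,\qquad u=\sum a_nx_{\alpha(n),n},\qquad
g=\sum a_ny_{\varphi(n)},\qquad v=\sum a_ny_{\beta(n),\varphi(n)}.
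$$
By (1) and the hypothesis, $C^{-1}\|u\|\le\|v\|\le C\|u\|$. The $s$ coordinates of $u$ are subsums of $f$, and they add up to $f$. Since $\varphi$ is injective, the same holds for $v$ and $g$. Hence
$$
\begin{aligned}
\|g\|&\le L\|v\|\le LC\|u\|\le KLC\|f\|,\\
\|f\|&\le L\|u\|\le LC\|v\|\le KLC\|g\|.
\end{aligned}\tag{2}
$$
This proves the bijective form.

Now let $\pi$ be only injective. Add countably infinitely many new points to each of $N$ and $M$, obtaining $N'$ and $M'$. The complements of the domain of $\pi$ in $[s]\times N'$ and of its range in $[s]\times M'$ are both countably infinite. So $\pi$ extends to a bijection $[s]\times N'\to[s]\times M'$. Apply the lemma to this extension and restrict $\alpha,\beta,\varphi$ to $N$. Then (1) holds for the original $\pi$, so $\varphi$ maps $N$ injectively into $M$. The estimates (2) apply unchanged. ∎

## 3. Comparison with the earlier proof

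Once its citations are unfolded, the proof in [1] has six steps. The table shows what becomes of each.

| Step in the earlier proof | In this proof |
|---|---|
| Verify Hall's condition by counting | The constant $1$ is a weighting |
| Prove the finite marriage theorem | One $\pm1$ move |
| Pass to infinite families by compactness | The recursive choice of $w$ |
| Estimate norms for the injections in both directions | The estimates (2) |
| Build a bijection from the two injections by the Schröder–Bernstein construction | Not needed |
| Estimate norms again for that bijection | Not needed |

The last two steps disappear because a weighting treats $N$ and $M$ symmetrically. Hall's theorem covers only one side of the graph, so surjectivity is lost and must be recovered afterwards. The $\pm1$ move preserves the sums on both sides, so surjectivity is never lost. The move itself requires only following a cycle or an infinite path, which the usual proof of the Schröder–Bernstein theorem already does.

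One could also shorten [1] by quoting the König–Valkó theorem, as in the proof of the cancellation law for equidecomposability [10, Chapter 8]. That citation would contain the whole combinatorial difficulty. Its classical proof first establishes a theorem on finite graphs and then passes to a limit of finite approximations. The lemma above treats finite and infinite graphs at once. Integer weights are what make this easy: every partial edge can move by the same amount $1$, even along an infinite path.
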